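\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Maj}{Maj}

\begin{document}

\title{The List-Decoding Size of Reed-Muller Codes\\ via a Majority of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaufman and Lovett on the list-decoding size and weight distribution of binary Reed-Muller codes. Let $L_d(\alpha)$ be the largest number of $n$-variate polynomials of degree at most $d$ in a Hamming ball of relative radius $\alpha$. One averaging argument shows that for $\alpha\le 1/2$,
$$
L_d(\alpha)\ \le\ 4^n\cdot L_{d-1}(2\alpha)^2\cdot L_d(3\alpha^2-2\alpha^3).
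$$
Iterating this inequality gives $L_d(2^{-k}-\epsilon)\le 2^{O(n^{d-k}\log(1/\epsilon))}$ for constant $d$ and $1\le k<d$. This is the upper bound of Kaufman and Lovett, with the optimal dependence on $\epsilon$ found later by Kaufman, Lovett and Porat. The proof uses no approximation by higher-order derivatives and no concentration inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A word that has suffered many errors may be close to several codewords, and a list-decoder has to report all of them. The first question about this task is how long the list can be. We consider this question for the Reed-Muller code $RM(n,d)$, which consists of the functions $\F_2^n\to\F_2$ given by polynomials of degree at most $d$.

We need two textbook properties of this code~\cite[Chapter 13]{MS77}. It has $2^{\binom{n}{\le d}}$ codewords, where $\binom{n}{\le d}=\sum_{i=0}^d\binom ni$, and two distinct codewords disagree on at least a $2^{-d}$ fraction of the points. All logarithms are to base $2$.

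\begin{dfn}[Weight and distance]
For $f,g:\F_2^n\to\F_2$ and a uniform point $x$, put $\wt(f)=\P_x[f(x)=1]$ and $\dist(f,g)=\wt(f+g)$.
\end{dfn}

\begin{dfn}[List-decoding size]
For $f:\F_2^n\to\F_2$ and $\alpha\ge0$, put
$$
B_d(f,\alpha)=\{p\in RM(n,d):\dist(p,f)\le\alpha\},
\qquad
L_d(\alpha)=\max_f|B_d(f,\alpha)|.
$$
\end{dfn}

The degree appears in the notation because it changes during the proof, whereas $n$ does not. The function $L_d$ is nondecreasing, and the triangle inequality gives
\begin{equation}\label{eq:unique}
L_d(\alpha)=1\qquad\text{for }0\le\alpha<2^{-d-1}.
\end{equation}

Gopalan, Klivans and Zuckerman~\cite{GKZ08} bounded $L_d(2^{-d}-\epsilon)$ independently of $n$. Kaufman and Lovett~\cite{KL08} treated the larger radii, and showed that $\log L_d(\alpha)$ gains a factor of order $n$ each time $\alpha$ reaches the next power of two. At distance $\epsilon$ below such a threshold, their bound on $\log L_d$ is proportional to $1/\epsilon^2$. They conjectured that $\log(1/\epsilon)$ is the truth, and this was proved by Kaufman, Lovett and Porat~\cite{KLP12}. Bhowmick and Lovett~\cite{BL14} later obtained bounds over all prime fields using higher-order Fourier analysis.

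\subsection{Weight distribution of Reed-Muller codes}

Counting the codewords of small weight is the special case in which the received word is zero.

\begin{dfn}[Accumulative weight distribution]
For $\alpha\ge0$, put $A_d(\alpha)=|B_d(0,\alpha)|$.
\end{dfn}

Thus $A_d(\alpha)\le L_d(\alpha)$. Kasami and Tokura~\cite{KT70} classified the codewords of weight below $2^{1-d}$, and the bounds of~\cite{KL08,KLP12} cover the larger weights when $d$ is constant. Abbe, Shpilka and Wigderson~\cite{ASW15} and Sberlo and Shpilka~\cite{SS20} sharpened the same method for degrees that grow with $n$. See~\cite{ASY21} for a survey.

\subsection{Our Results}

We give a new proof of the two main theorems of~\cite{KL08}, which we state together.

\begin{thm}[Main theorem; Theorems 4 and 6 in \cite{KL08}]\label{thm:main}
Fix $d\ge1$ and $\epsilon>0$, and let $n\to\infty$. If $\ell\in\{1,\dots,d-1\}$ and $2^{\ell-d-1}\le\alpha\le2^{\ell-d}-\epsilon$, then
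$$
L_d(\alpha)=2^{\Theta(n^\ell)}\qquad\text{and}\qquad A_d(\alpha)=2^{\Theta(n^\ell)}.
$$
If $\alpha\ge1/2$, then both quantities are $2^{\Theta(n^d)}$.
\end{thm}

The lower bounds come from an easy construction. The difficulty is in the upper bound, which we prove in the following form.

\begin{thm}[Upper bound on the list-decoding size]\label{thm:upper}
For all integers $1\le k\le d\le n$ and all $0<\epsilon\le1$,
$$
\log L_d\bigl(2^{-k}(1-\epsilon)\bigr)\ \le\ (4d+7)^k\,\log(2/\epsilon)\,\left(n+\binom{n}{\le d-k}\right).
$$
\end{thm}

For constant $d$ and $k<d$, the right side is $O(n^{d-k}\log(2/\epsilon))$. So we also recover the improved upper bound of~\cite{KLP12}, whose dependence on $\epsilon$ is shown there to be optimal.

\subsection{Techniques}

The proofs in~\cite{KL08,KLP12,ASW15,SS20} rest on a structural statement: a function of small weight is close to an explicit function of a few of its higher-order derivatives. In~\cite{KL08} this takes four steps. One writes the function as a weighted average of its $k$-th derivatives, bounds the weights through the biases of all intermediate derivatives, samples the average using the Chernoff bound, and rounds the coefficients. The resulting approximators are then counted. Reaching $\log(1/\epsilon)$ in~\cite{KLP12} requires a more economical approximator.

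We do not prove or use such a statement. Instead we compare list-decoding sizes with one another. Let $p$ be a codeword within distance $\alpha$ of $f$. A first derivative of $p$ lies within distance $2\alpha$ of the same derivative of $f$, so it belongs to a list for the code of degree $d-1$. Knowing it, we can turn a shift of $f$ into a second noisy copy of $p$, with the errors moved to other places. Two derivatives give us three copies in all, and their majority has fewer errors than $f$. We repeat until unique decoding applies.

The saving comes from the induction on the degree. Guessing a first derivative among all polynomials of degree $d-1$ is too expensive, and this is why the earlier proofs pass to higher derivatives. Guessing it from its own list has the right cost, because lowering the degree by one while doubling the radius leaves the exponent $\ell$ in Theorem~\ref{thm:main} unchanged. The factor $\log(1/\epsilon)$ needs no further idea, as it is just the number of repetitions.

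Several ingredients are borrowed. Recovering a biased function by a vote over its first derivatives is due to Bogdanov and Viola~\cite{BV10}. Counting a list by recording directions and derivatives comes from~\cite{KL08}, and recursing from one radius to a smaller one comes from~\cite{ASW15}. The closest algorithmic relative is the recursive projection-aggregation decoder of Ye and Abbe~\cite{YA20}, designed for random noise. It decodes the derivatives in all directions recursively, takes a majority of votes of the same form as ours, and iterates. Error reduction by repeated majorities of three goes back to von Neumann~\cite{vN56}. Our contribution is the worst-case inequality of Lemma~\ref{lemma:main}, which we have not found in the literature, and the observation that it yields the entire upper bound.

\subsection{Growing degree}

Theorem~\ref{thm:main} concerns constant $d$, so the size of the factor $(4d+7)^k$ does not matter for it. The intermediate estimates of~\cite{KL08} (Theorems 7 and 14 there) have a better dependence on $d$. For completeness, Appendix~\ref{sec:growing} recovers those estimates as well, by a separate short argument that the rest of the paper does not use. We do not claim the finer bounds of~\cite{ASW15,SS20} for large degree.

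\subsection{Organization}

Section~\ref{sec:weight} recalls the lower bound and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:upper}. Section~\ref{sec:list} proves Theorem~\ref{thm:upper}.

\section{Weight distribution of Reed-Muller codes}\label{sec:weight}

Since $A_d\le L_d$, the only estimate we need for the weight distribution itself is a lower bound. We repeat the construction of~\cite{KL08}.

\begin{lemma}[Lower bound on the accumulative weight]\label{lemma:lower}
If $1\le k\le d\le n$, then $\log A_d(2^{-k})\ge\binom{n-k}{\le d-k+1}$.
\end{lemma}

\begin{proof}
To each $q\in RM(n-k,d-k+1)$ associate the polynomial
$$
x_1\cdots x_{k-1}\bigl(x_k+q(x_{k+1},\dots,x_n)\bigr)\in RM(n,d).
$$
For each setting of $x_{k+1},\dots,x_n$, exactly one setting of $x_1,\dots,x_k$ makes it nonzero, so its weight is $2^{-k}$. Substituting $x_1=\dots=x_{k-1}=1$ and $x_k=0$ returns $q$, so these polynomials are distinct.
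\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:upper}]
Let $2^{\ell-d-1}\le\alpha\le2^{\ell-d}-\epsilon$. Then $\epsilon<1$ and $\alpha\le2^{\ell-d}(1-\epsilon)$. Lemma~\ref{lemma:lower} with $k=d-\ell+1$ and Theorem~\ref{thm:upper} with $k=d-\ell$ give
$$
\binom{n-d+\ell-1}{\le\ell}\le\log A_d(\alpha)\le\log L_d(\alpha)\le(4d+7)^{d-\ell}\log(2/\epsilon)\left(n+\binom n{\le\ell}\right).
$$
As $\ell\ge1$, both ends are $\Theta(n^\ell)$. For $\alpha\ge1/2$, Lemma~\ref{lemma:lower} with $k=1$ and the size of the code give $\binom{n-1}{\le d}\le\log A_d(\alpha)\le\log L_d(\alpha)\le\binom n{\le d}$.
\end{proof}

\section{List-decoding size of Reed-Muller codes}\label{sec:list}

If three independent bits each equal $1$ with probability $\alpha$, then their majority equals $1$ with probability
$$
\varphi(\alpha)=3\alpha^2(1-\alpha)+\alpha^3=3\alpha^2-2\alpha^3.
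$$
The function $\varphi$ is increasing on $[0,1]$. On $[0,1/2]$ it satisfies $0\le\varphi(\alpha)\le\alpha$, because $\alpha-\varphi(\alpha)=\alpha(1-\alpha)(1-2\alpha)$. We write $\varphi^{(t)}$ for its $t$-th iterate.

\begin{lemma}[Main lemma]\label{lemma:main}
For $d\ge1$ and $0\le\alpha\le1/2$,
$$
L_d(\alpha)\le\bigl(2^nL_{d-1}(2\alpha)\bigr)^2\,L_d(\varphi(\alpha)).
$$
\end{lemma}

The second lemma only serves to count how many times the first must be applied.

\begin{lemma}[Decay of the radius]\label{lemma:decay}
For $0\le\alpha<1/2$ and every integer $t\ge0$,
$$
\varphi^{(t)}(\alpha)\le\left(\frac23\right)^t\frac{\alpha}{1-2\alpha}.
$$
\end{lemma}

We derive the theorem first, and prove the lemmas in Subsections~\ref{subsec:main} and~\ref{subsec:decay}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d\ge1$ and $0\le\alpha<1/2$, and set $t=\lceil2d+2\log\frac1{1-2\alpha}\rceil$. Since $(2/3)^2<1/2$, Lemma~\ref{lemma:decay} gives $\varphi^{(t)}(\alpha)\le2^{-d}\alpha<2^{-d-1}$. Hence $L_d(\varphi^{(t)}(\alpha))=1$ by~\eqref{eq:unique}.

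Apply Lemma~\ref{lemma:main} at the radii $\alpha,\varphi(\alpha),\dots,\varphi^{(t-1)}(\alpha)$. None of them exceeds $\alpha$, so
$$
L_d(\alpha)\le\bigl(2^nL_{d-1}(2\alpha)\bigr)^{2t}.
$$
Taking logarithms, adding $n$, and using $2t+1\le4d+3+4\log\frac1{1-2\alpha}$, we obtain
\begin{equation}\label{eq:step}
n+\log L_d(\alpha)\ \le\ \left(4d+3+4\log\frac1{1-2\alpha}\right)\bigl(n+\log L_{d-1}(2\alpha)\bigr).
\end{equation}

Now start at degree $d$ and radius $2^{-k}(1-\epsilon)$, and apply~\eqref{eq:step} $k$ times. In the first $k-1$ applications the radius is at most $1/4$, so the factor is at most $4d+7$. In the last one the radius is $(1-\epsilon)/2$, so the factor is at most $4d+3+4\log(1/\epsilon)\le(4d+7)\log(2/\epsilon)$. We end with $n+\log L_{d-k}(1-\epsilon)$. This is at most $n+\binom n{\le d-k}$, since a list is no larger than the code.
\end{proof}

\subsection{Proof of the main lemma: Lemma~\ref{lemma:main}}\label{subsec:main}

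The derivative of $f:\F_2^n\to\F_2$ in direction $a\in\F_2^n$ is $f_a(x)=f(x)+f(x+a)$. If $p\in RM(n,d)$, then $p_a\in RM(n,d-1)$, since the terms of degree $d$ cancel. Also $\dist(p_a,f_a)\le2\dist(p,f)$, since $p_a(x)\ne f_a(x)$ forces $p$ and $f$ to disagree at $x$ or at $x+a$.

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
Fix $f:\F_2^n\to\F_2$, and consider the set of functions
$$
H=\bigl\{\,x\mapsto f(x+a)+u(x)\ :\ a\in\F_2^n,\ u\in B_{d-1}(f_a,2\alpha)\,\bigr\}.
$$
It has at most $2^nL_{d-1}(2\alpha)$ members. So it suffices to show that
\begin{equation}\label{eq:cover}
B_d(f,\alpha)\ \subseteq\ \bigcup_{h,h'\in H}B_d\bigl(\Maj(f,h,h'),\varphi(\alpha)\bigr),
\end{equation}
where $\Maj$ denotes the pointwise majority.

Let $p\in B_d(f,\alpha)$, and let $e=f+p$ be the error pattern. For every $a$ we have $p_a\in B_{d-1}(f_a,2\alpha)$, and so $H$ contains the function
$$
h^a(x)=f(x+a)+p_a(x)=p(x)+e(x+a).
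$$
Therefore $\Maj(f,h^a,h^b)$ differs from $p$ at $x$ exactly when at least two of the bits
$$
e(x),\quad e(x+a),\quad e(x+b)
$$
equal $1$. If $x,a,b$ are independent and uniform in $\F_2^n$, then so are $x,x+a,x+b$. This event then has probability $\varphi(\wt(e))\le\varphi(\alpha)$. Hence some choice of $a,b$ satisfies $\dist(p,\Maj(f,h^a,h^b))\le\varphi(\alpha)$, which proves~\eqref{eq:cover}.
\end{proof}

\subsection{Proof of the decay of the radius: Lemma~\ref{lemma:decay}}\label{subsec:decay}

\begin{proof}[Proof of Lemma~\ref{lemma:decay}]
For $0\le\alpha<1/2$, put $\psi(\alpha)=\alpha/(1-2\alpha)$, and note that $\psi(\alpha)\ge\alpha$. From $1-2\varphi(\alpha)=(1-2\alpha)(1+2\alpha-2\alpha^2)$ we get
$$
\psi(\varphi(\alpha))=\frac{3\alpha-2\alpha^2}{1+2\alpha-2\alpha^2}\,\psi(\alpha)\le\frac23\,\psi(\alpha).
$$
The inequality holds because $2(1+2\alpha-2\alpha^2)-3(3\alpha-2\alpha^2)=(1-2\alpha)(2-\alpha)>0$. Iterating gives $\varphi^{(t)}(\alpha)\le\psi(\varphi^{(t)}(\alpha))\le(2/3)^t\psi(\alpha)$.
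\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:upper} are now complete.

\appendix
\section{Growing degree}\label{sec:growing}

Here we bound the list-decoding size with a leading factor that is linear in $d$. The argument combines two known devices. One is unique decoding on the cosets of a random subspace, as in~\cite{GKZ08}. The other is the embedding of Reed-Muller codes in Reed-Solomon codes~\cite{KLP68}, which Pellikaan and Wu~\cite{PW04} applied to list-decoding.

\begin{thm}[Upper bound for growing degree]\label{thm:growing}
Let $1\le k\le d\le n$ and $0<\epsilon\le1$, and put $s=\lceil\log(2/\epsilon)\rceil$. Then
$$
\log L_d\bigl(2^{-k}(1-\epsilon)\bigr)\le1+s\,(d+k+2s+2)\binom{n-k}{\le d-k}.
$$
\end{thm}

\begin{proof}
Put $m=\min(n,d+k+2s+2)$, $Q=2^m$ and $\rho=2^{-k}(1-2^{-s})$. Fix $f$, and let $B=B_d(f,2^{-k}(1-\epsilon))$. Every $p\in B$ has $\dist(p,f)\le\rho-2^{-k-s}$.

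\medskip\noindent\emph{Choosing coordinates.}
Let $\Phi:\F_Q\times\F_2^{n-m}\to\F_2^n$ be a uniformly random $\F_2$-affine bijection. Call $z\in\F_2^{n-m}$ \emph{bad} for $p\in B$ if $p$ and $f$ disagree at $\Phi(y,z)$ for at least $\rho Q$ values of $y$. If $m=n$, no $z$ is bad. Otherwise, note that $\Phi$ maps any two distinct points to a uniform pair of distinct points. So the $Q$ indicators of disagreement have mean $\dist(p,f)$ and nonpositive covariances, and Chebyshev's inequality gives
$$
\P_\Phi[z\text{ is bad for }p]\le\frac{2^{-k}}{Q\,2^{-2k-2s}}=2^{-d-2}.
$$
By Markov's inequality, with probability at least $1/2$ less than a $2^{-d-1}$ fraction of the $z$ are bad for $p$. Fix $\Phi$ so that this holds for all $p$ in a set $S\subseteq B$ with $|S|\ge|B|/2$.

Let $w(j)$ be the number of ones in the binary expansion of $j$. Every $p\in RM(n,d)$ has an expansion
$$
p(\Phi(y,z))=\sum_{\substack{0\le j<Q,\ I\subseteq\{1,\dots,n-m\}\\ w(j)+|I|\le d}}c_{j,I}\;y^j\prod_{i\in I}z_i,\qquad c_{j,I}\in\F_Q.
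$$
Indeed, each $\F_2$-linear form in $y$ is an $\F_Q$-combination of the powers $y^{2^i}$ with $0\le i<m$. Multiplying $y^j$ by such a power and reducing modulo $y^Q-y$ raises $w(j)$ by at most one. Call the coefficient $c_{j,I}$ \emph{high} if $j\ge(1-2\rho)Q$.

\medskip\noindent\emph{The high coefficients determine a member of $S$.}
Suppose that $p,p'\in S$ have the same high coefficients, and that $z$ is bad for neither. Then $(p+p')(\Phi(y,z))$ is a polynomial in $y$ of degree less than $(1-2\rho)Q$ with more than $(1-2\rho)Q$ roots, so it is zero. The remaining $z$ form less than a $2^{-d}$ fraction. Thus $\dist(p,p')<2^{-d}$, and $p=p'$.

\medskip\noindent\emph{Counting the high coefficients.}
We have $1-2\rho=\sum_{i=1}^{k-1}2^{-i}+2^{-(k-1+s)}$. So if $c_{j,I}$ is high, the $m$-bit expansion of $j$ begins with $k-1$ ones and has another one within the next $s$ positions. Once such a position is chosen, the other $m-k$ bits of $j$ and the $n-m$ bits describing $I$ contain at most $d-k$ ones in total. Hence there are at most $s\binom{n-k}{\le d-k}$ high coefficients. Each takes at most $2^m$ values, so
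$$
\log|B|\le1+\log|S|\le1+ms\binom{n-k}{\le d-k}.
$$
The theorem follows since $m\le d+k+2s+2$.
\end{proof}

\begin{rmk*}
For $1\le r\le N$ we have $r\binom N{\le r}=r\binom N{\le r-1}+(N-r+1)\binom N{r-1}\le(N+1)\binom N{\le r-1}$. It follows that $\binom{n-k}{\le d-k}\le n^{d-k}/(d-k)!$. Theorem~\ref{thm:growing} therefore bounds both $\log A_d$ and $\log L_d$ at radius $2^{-k}(1-\epsilon)$ by
$$
O\!\left(\frac{d}{(d-k)!}\;n^{d-k}\log^2(2/\epsilon)\right),
$$
with an absolute implied constant. As $\log^2(2/\epsilon)=O(1/\epsilon^2)$, this implies Theorems 7 and 14 of~\cite{KL08} with the constants stated there.
\end{rmk*}

\end{document}
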